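\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\seg}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{rem*}{Remark}
\allowdisplaybreaks

\title{\bf On temporal distributional limit theorems for Birkhoff sums with jumps and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"uhwirth and Hauke proved that, for almost every rotation number $\alpha$ and every starting point, the Birkhoff sums of a discontinuous piecewise smooth function obey no temporal distributional limit theorem. We prove this for every function of bounded variation that has a jump, and for functions with logarithmic or integrable power singularities. For indicators of intervals, the sawtooth function and other classes, we determine the exceptional $\alpha$ exactly: a temporal limit theorem holds if and only if a Lindeberg condition does, and then the limit is Gaussian on every orbit. Finally, we show that the jump cannot be dispensed with, by constructing an absolutely continuous function that satisfies a temporal central limit theorem for almost every $\alpha$ and every starting point.
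\end{abstract}

\section{Introduction and main results}

Let $\T=\R/\Z$, let $f:\T\to\R$ have mean zero, and let $\alpha$ be irrational. The Birkhoff sums of $f$ along the orbit of $x_0\in\T$ are
\[
S_N(f,\alpha,x_0)=\sum_{n=0}^{N-1}f(x_0+n\alpha).
\]
They satisfy a \emph{temporal distributional limit theorem} (TDLT) if there are $A_M\in\R$, $B_M\to\infty$ and a non-constant random variable $Y$ such that, for $N$ uniformly distributed on $\{1,\dots,M\}$,
\begin{equation}\label{TDLT}
\frac{S_N(f,\alpha,x_0)-A_M}{B_M}\longrightarrow Y\quad\text{in distribution as }M\to\infty .
\end{equation}
If $Y$ is standard Gaussian, we speak of a \emph{temporal central limit theorem} (TCLT).

The classical positive results concern badly approximable $\alpha$. Beck \cite{beck} obtained a TCLT on the orbit of $0$ for quadratic irrationals, when $f$ is the sawtooth function $\{x\}-\frac12$ or the centered indicator of an interval with rational endpoints. Dynamical proofs and extensions to other orbits were given in \cite{adds,ds17}. Bromberg and Ulcigrai \cite{bu} treated all badly approximable $\alpha$ and intervals whose length is badly approximable with respect to $\alpha$; for the interval $[0,\frac12)$, much finer information was recently obtained in \cite{ds26}. Borda \cite{borda} proved a TCLT for functions of bounded variation when $\alpha=[0;a,a,\dots]$ and the variance grows fast enough, and conjectured that divergence of the variance is sufficient.

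Typical rotations behave differently. Dolgopyat and Sarig \cite{ds18,ds20} excluded a TDLT for piecewise smooth $f$ and almost every pair $(\alpha,x_0)$. The strongest result of this kind that we know of is the following one from \cite{fh}.

\medskip
\noindent{\bf Theorem A} (Fr\"uhwirth, Hauke). {\it Let $f$ have mean zero and at least one jump. Suppose that $f$ is differentiable outside a finite set and that $f'$ extends to a function of bounded variation. Then, for almost every $\alpha$, there is no $x_0\in\T$ for which $S_N(f,\alpha,x_0)$ satisfies a TDLT.}
\medskip

Less is known for unbounded $f$. For $f(x)=\log|2\sin\pi x|$, which corresponds to the Sudler product, Borda \cite{borda} excluded a Gaussian limit on the orbit of $0$ for almost every $\alpha$. Our first theorem needs neither smoothness, nor finiteness of the set of jumps, nor boundedness. Put $\phi_0(x)=-\log\{x\}$ and $\phi_s(x)=\{x\}^{-s}$ for $0<s<1$, all with the value $0$ at $x=0$.

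\begin{df}[Admissible functions]\label{def}
A function $f:\T\to\R$ of mean zero is \emph{admissible} if
\[
f(x)=f_0(x)+\sum_{j=1}^{J}H_j\,\phi_{s_j}\bigl(\epsilon_j(x-\gamma_j)\bigr),
\]
where
\begin{itemize}
\item $f_0$ has bounded variation and $J\ge0$;
\item $H_j\in\R\setminus\{0\}$, and the triples $(s_j,\epsilon_j,\gamma_j)\in[0,1)\times\{\pm1\}\times\T$ are distinct;
\item if $J=0$, then $f_0(\gamma+)\neq f_0(\gamma-)$ for some $\gamma\in\T$.
\end{itemize}
\end{df}

\begin{thm}\label{thm1}
Let $f$ be admissible. Then, for almost every $\alpha$, there is no $x_0\in\T$ for which $S_N(f,\alpha,x_0)$ satisfies a TDLT.
\end{thm}

\begin{rem*}
The case $J=0$ contains Theorem A, and allows a dense set of jumps and an arbitrary singular continuous part. The case $J\ge1$ includes $\log|2\sin\pi x|$, asymmetric logarithmic singularities and integrable power singularities. The orbit of $x_0$ may approach the singularities arbitrarily fast.
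\end{rem*}

For the most studied functions we can replace ``almost every $\alpha$'' by an exact description. Write
\[
c_h=\frac{|\hat f(h)|}{\|h\alpha\|},\qquad h\in\N,
\]
where $\hat f(h)$ are the Fourier coefficients of $f$ and $\|\cdot\|$ is the distance to the nearest integer.

\begin{thm}\label{thm2}
Let $\alpha=[0;a_1,a_2,\dots]$ be any irrational, and let $f$ have bounded variation and mean zero. Assume one of the following.
\begin{itemize}
\item[(a)] $f=\mathbf 1_I-|I|$ for an interval $I\subset\T$.
\item[(b)] $f$ is a step function whose discontinuities are rational.
\item[(c)] $f$ is piecewise absolutely continuous, with finitely many jumps whose sum is not zero.
\item[(d)] $\alpha$ is badly approximable.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[(i)] $S_N(f,\alpha,x_0)$ satisfies a TDLT for some $x_0$.
\item[(ii)] $S_N(f,\alpha,x_0)$ satisfies a TCLT for every $x_0$.
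\item[(iii)] $\sum_{h\ge1}c_h^2=\infty$ and $c_n^2/(c_1^2+\dots+c_n^2)\to0$ as $n\to\infty$.
\end{itemize}
In case (c), they are also equivalent to
\begin{equation}\label{beckcond}
\lim_{k\to\infty}\frac{a_k^2}{a_1^2+\dots+a_k^2}=0 .
\end{equation}
\end{thm}

\begin{rem*}
Condition \eqref{beckcond} is due to Beck, who announced in \cite[p.~247]{beck} that it gives a TCLT for the sawtooth function on the orbit of $0$; according to \cite{borda}, no detailed proof had appeared. In case (d) the $c_h$ are bounded, so (iii) only asks for $\sum c_h^2=\infty$. This confirms the conjecture of Borda quoted above for all badly approximable $\alpha$. For $f=\mathbf 1_I-|I|$, Petersen \cite{petersen} showed that $\sum c_h^2<\infty$ if and only if $|I|\in\Z+\alpha\Z$. Hence the Diophantine assumption on $|I|$ in \cite{bu} can be replaced by the necessary condition $|I|\notin\Z+\alpha\Z$. Outside the cases (a)--(d) we obtain a necessary condition and a sufficient one (Propositions \ref{nec} and \ref{suf}), but we do not claim that they agree.
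\end{rem*}

Sufficiently smooth functions have bounded Birkhoff sums for almost every $\alpha$. Together with Theorem \ref{thm1}, this suggests that no function of bounded variation and mean zero satisfies a TDLT for typical $\alpha$. That is false.

\begin{thm}\label{thm3}
There is an absolutely continuous $f:\T\to\R$ of mean zero such that, for almost every $\alpha$ and every $x_0\in\T$, $S_N(f,\alpha,x_0)$ satisfies a TCLT.
\end{thm}

Several ideas in the proofs come from earlier work. The use of a dominant partial quotient, with an arithmetic constraint on the corresponding denominator, is taken from \cite{ds18,fh}. The limiting profile in Lemma \ref{main} generalizes the one in \cite{fh}. Variance formulas like that of Lemma \ref{variance} appear in \cite{beck,borda}. Theorem \ref{thm3} is inspired by the counterexample of Duffin and Schaeffer \cite{dusch} and by the central limit theorem for lacunary series \cite{sz}.

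The main new ingredient is Proposition \ref{indep}: under a TDLT, the value of $S_N$ is asymptotically independent of the position of $N$ within an almost period. It replaces the analysis of the shape of the profile in \cite{fh}, which relies on piecewise smoothness. Our central limit theorems come from a martingale obtained by bisecting the time interval.

Section \ref{pre} collects notation and known results. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}, respectively.

\section{Prerequisites}\label{pre}

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$ and $\hat f(h)=\int_\T f(x)e(-hx)\,dx$. The $L^p(\T)$-norm is $\|\cdot\|_p$, the total variation is $\Var(\cdot)$, and $\varphi$ is Euler's function. Let $BV_0$ be the set of real functions on $\T$ of bounded variation and mean zero. For $f\in BV_0$ we put $V=\Var(f)$, so that $|f|\le V$ and $|\hat f(h)|\le V/|h|$. In estimates that display $V$, implied constants are absolute unless a subscript says otherwise.

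We abbreviate $S_N(x)=S_N(f,\alpha,x)$ and $\seg{\ell}=\{0,\dots,\ell-1\}$. In \eqref{TDLT} we may and do take $N$ uniform on $\seg M$. For $N$ uniform on $\seg\ell$, the mean and the standard deviation of $S_N(x)$ are denoted by $E(\ell,x)$ and $\sigma(\ell,x)$. The arrow $\Rightarrow$ stands for convergence in distribution, and $U$ is uniform on $[0,1]$.

\subsection*{Continued fractions and the Denjoy--Koksma inequality}
Let $p_k/q_k$ be the convergents of $\alpha$, with $q_0=1$. Put $\theta_k=q_k\alpha-p_k$ and $\delta_k=|\theta_k|=(-1)^k\theta_k$. Then (see \cite{khinchin}) $\delta_k$ decreases, $q_{k+2}\ge2q_k$, and
\begin{equation}\label{cf}
q_{k+1}\delta_k+q_k\delta_{k+1}=1,\qquad \frac1{2q_{k+1}}<\delta_k<\frac1{q_{k+1}},\qquad a_{k+1}\le\frac1{q_k\delta_k}\le4a_{k+1}.
\end{equation}
Any $q_k$ consecutive points of an orbit have mutual distances greater than $1/(2q_k)$. Hence, for every $n\in\Z$,
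\begin{equation}\label{spacing}
\sum_{0<h<q_k}\|h\alpha\|^{-2}\ll q_k^2,\qquad\sum_{n\le h<n+q_k}\min\bigl(q_k^2,\|h\alpha\|^{-2}\bigr)\ll q_k^2 .
\end{equation}
For $f\in BV_0$, the Denjoy--Koksma inequality \cite{herman} gives
\begin{equation}\label{DK}
|S_{N+q_k}(x)-S_N(x)|\le V\qquad(x\in\T,\ N\ge0).
\end{equation}

\subsection*{Metric Diophantine approximation}
\begin{itemize}
\item[(M1)] (\cite[Lemma 3.4]{fh}, based on \cite{dusch,dv}.) If $\mathcal N\subset\N$ has positive lower density, then for almost every $\alpha$ there is a sequence of indices $k\to\infty$ along which $q_k\in\mathcal N$ and $a_1+\dots+a_k=o(a_{k+1})$.
\item[(M2)] (\cite[Chapter III]{khinchin}.) For $j\neq k$, the set of $\alpha$ with $a_j\ge t$ and $a_k\ge t'$ has measure $O(1/(tt'))$.
\item[(M3)] Let $\psi:\N\to[0,\infty)$. For almost every $\alpha$, the inequality $|q\alpha-p|\le\psi(q)$ has finitely many coprime solutions if $\sum_q\varphi(q)\psi(q)/q$ converges (Borel--Cantelli), and infinitely many if it diverges (Koukoulopoulos and Maynard \cite{km}).
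\end{itemize}

\subsection*{Probabilistic tools}
A law is \emph{of the type of} $Y$ if it is the law of $bY+c$ for some $b>0$, $c\in\R$.
\begin{itemize}
\item (Convergence of types, \cite[Theorem 14.2]{bill}.) Suppose that $Z_n\Rightarrow Z$ and $b_nZ_n+c_n\Rightarrow Z'$, where $b_n>0$ and $Z,Z'$ are non-constant. Then $b_n\to b>0$, $c_n\to c$, and $Z'$ has the law of $bZ+c$.
\item (Heyde and Brown \cite{hb}.) Let $d_1,\dots,d_n$ be bounded martingale differences for a filtration $(\mathcal F_j)$. Put $W=\sum_j\E[d_j^2\mid\mathcal F_{j-1}]$ and $\sigma^2=\E W>0$. With $\Phi$ the standard normal distribution function,
\begin{equation}\label{HB}
\sup_t\Bigl|\mathbb P\Bigl[\sum_jd_j\le t\sigma\Bigr]-\Phi(t)\Bigr|\ll\Bigl(\frac{\sum_j\E d_j^4+\E(W-\sigma^2)^2}{\sigma^4}\Bigr)^{1/5}.
\end{equation}
\end{itemize}

\section{Proof of Theorem \ref{thm1}}\label{s1}

\subsection{Preparatory lemmas}

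The first three lemmas hold for every irrational $\alpha$ and are also used in Section \ref{s2}.

\begin{lem}\label{shift}
For $f\in BV_0$, $N,k\ge0$ and $x,y\in\T$,
\[
|S_N(x)-S_N(y)|\ll V\,(1+N/q_k)\,(1+q_k\|x-y\|).
\]
\end{lem}

\begin{proof}
The difference $|f(x+n\alpha)-f(y+n\alpha)|$ is at most the variation of $f$ on a closed arc of length $\|x-y\|$ joining the two points. By the separation of orbit points, $q_k$ consecutive such arcs cover each point $O(1+q_k\|x-y\|)$ times.
\end{proof}

For an integrable $f$ of mean zero and $q\in\N$, let $F_q(y)=\sum_{j=0}^{q-1}f((y+j)/q)$. This function is $1$-periodic, and $\hat F_q(r)=q\hat f(rq)$. Let $g_q$ be the primitive of $F_q/q$ with mean zero, and put
\[
G_k=g_{q_k}/\theta_k .
\]
These functions are continuous and depend linearly on $f$, and
\begin{equation}\label{gq}
\hat g_q(r)=\frac{\hat f(rq)}{2\pi ir}\quad(r\ne0),\qquad\|g_q\|_\infty\le\|f\|_1 .
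\end{equation}
If $f\in BV_0$, then $\Var(F_q)\le V$ and hence $|F_q|\le V$. In that case
\begin{equation}\label{lip}
G_k\text{ is Lipschitz with constant }\frac V{q_k\delta_k},\qquad\|G_k\|_\infty\le4Va_{k+1}.
\end{equation}

\begin{lem}\label{decomp}
For $f\in BV_0$, $N,k\ge0$ and $x\in\T$,
\[
S_N(x)=S_{N\bmod q_k}(x)+G_k(q_kx+N\theta_k)-G_k(q_kx)+O\bigl(V(1+N/q_{k+1})\bigr).
\]
If $N\le q_{k+1}$, then $N\theta_k$ may be replaced by $(-1)^kN/q_{k+1}$.
\end{lem}

\begin{proof}
We drop the index from $p_k,q_k,\theta_k,\delta_k,G_k$, and put $V'=V(1+N/q_{k+1})$ and $\Psi=\frac1q\sum_{j\in\seg q}S_j$. Averaging the identity $S_N(x)+S_j(x+N\alpha)=S_j(x)+S_N(x+j\alpha)$ over $j\in\seg q$ gives
\[
S_N(x)=\Psi(x)-\Psi(x+N\alpha)+\frac1q\sum_{j\in\seg q}S_N(x+j\alpha).
\]
We have $|j\alpha-jp/q|\le\delta<1/q_{k+1}$. By Lemma \ref{shift} with index $k+1$, the last average is therefore within $O(V')$ of
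\[
\frac1q\sum_{j\in\seg q}S_N(x+jp/q)=\frac1q\sum_{n=0}^{N-1}F_q(qx+n\theta)=\frac1{q\theta}\int_{qx}^{qx+N\theta}F_q(y)\,dy+O(V').
\]
Here the error in the Riemann sum is bounded by the variation of $F_q$ over an interval of length $N\delta$. Thus
\begin{equation}\label{psi}
S_N(x)=\Psi(x)-\Psi(x+N\alpha)+G(qx+N\theta)-G(qx)+O(V').
\end{equation}
Let $N'=N\bmod q$. By \eqref{psi} and \eqref{lip}, $S_{N'}(x)=\Psi(x)-\Psi(x+N'\alpha)+O(V)$. Since $\|N\alpha-N'\alpha\|\le N\delta/q$, Lemma \ref{shift} with index $k$ gives $\Psi(x+N\alpha)=\Psi(x+N'\alpha)+O(V')$. This proves the formula. For $N\le q_{k+1}$ we have $|N\delta-N/q_{k+1}|\le q\delta$ by \eqref{cf}, so the last assertion follows from \eqref{lip}.
\end{proof}

Define $\Sigma_k=\Sigma_k(f)\ge0$ by
\[
\Sigma_k^2=\sum_{0<|h|<q_k}\frac{|\hat f(h)|^2}{|e(h\alpha)-1|^2}\asymp\sum_{0<h<q_k}c_h^2 .
\]

\begin{lem}\label{variance}
For $f\in BV_0$, $k\ge0$ and $x\in\T$,
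\begin{align}
\sigma(q_k,x)&=\Sigma_k+O(V),\label{sig}\\
\Sigma_{k+1}^2-\Sigma_k^2&\ll\|G_k\|_2^2+V^2\ll V^2a_{k+1}^2 .\label{incr}
\end{align}
\end{lem}

\begin{proof}
Write $q=q_k$. Given $x,y$, choose $j\in\seg q$ with $\|x+j\alpha-y\|\le2/q$. For $N\in\seg q$, Lemma \ref{shift} and \eqref{DK} give
\[
S_N(y)=S_{N+j}(x)-S_j(x)+O(V)=S_{(N+j)\bmod q}(x)-S_j(x)+O(V).
\]
Hence $\sigma(q,y)=\sigma(q,x)+O(V)$, and \eqref{sig} follows once we show that $\int\sigma(q,y)^2\,dy=\Sigma_k^2+O(V^2)$. By Parseval's identity,
\[
\int_\T\sigma(q,y)^2\,dy=\sum_{h\ne0}\frac{|\hat f(h)|^2}{|e(h\alpha)-1|^2}\bigl(1-|z_h|^2\bigr),\qquad z_h=\frac1q\sum_{N\in\seg q}e(Nh\alpha).
\]
For $0<|h|<q$ we have $|z_h|\ll|h|\delta_k/(q\|h\alpha\|)\ll|h|/q$. Omitting $|z_h|^2$ in this range thus costs $O(V^2)$ by \eqref{spacing}. For $|h|\ge q$ we use $1-|z_h|^2\ll\min(1,q^2\|h\alpha\|^2)$. By \eqref{spacing}, the range $nq\le|h|<(n+1)q$ contributes $O(V^2/n^2)$. This proves \eqref{sig}.

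For \eqref{incr} we split the sum of $c_h^2$ over $q\le h<q_{k+1}$ into three parts. The terms with $h>q_{k+1}/2$ contribute $O(V^2)$ by \eqref{spacing}. If $h=rq\le q_{k+1}/2$, then $\|h\alpha\|=r\delta_k$ and $c_h=2\pi|\hat G_k(r)|$, so these terms contribute $O(\|G_k\|_2^2)$. For the remaining $h$ we have $|h\alpha-hp_k/q|\le1/(2q)$, and so $\|h\alpha\|\ge\frac12\|hp_k/q\|$. Those between $nq$ and $(n+1)q$ therefore contribute $O(V^2/n^2)$. The second bound in \eqref{incr} follows from \eqref{lip}.
\end{proof}

Applied to the sawtooth function, \eqref{incr} gives the familiar estimate
\begin{equation}\label{dio}
\sum_{0<h<q_k}\frac1{h^2\|h\alpha\|^2}\ll a_1^2+\dots+a_k^2 .
\end{equation}

The next two statements are purely probabilistic. They make no moment assumption on $Y$.

\begin{lem}\label{five}
Let $\mu,\nu$ be probability measures on $\R$ and let $Y$ be non-constant. If $\mu_\lambda=(1-\lambda)\mu+\lambda\nu$ is of the type of $Y$ for five distinct $\lambda\in[0,1]$, then $\mu=\nu$.
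\end{lem}

\begin{proof}
Call these values $\lambda_1,\dots,\lambda_5$, and let $\mu_{\lambda_j}$ be a translate of the law of $b_jY$, with $b_j>0$. Let $Y'$ be an independent copy of $Y$. For $\tau\in\R$ put
\[
P_\tau(\lambda)=\iint_{x\ne y}|x-y|^{i\tau}\,d\mu_\lambda(x)\,d\mu_\lambda(y),\qquad w(\tau)=\E\bigl[|Y-Y'|^{i\tau};\,Y\ne Y'\bigr].
\]
Then $P_\tau$ is a polynomial of degree at most $2$, and $P_\tau(\lambda_j)=b_j^{i\tau}w(\tau)$. On the real line, $|P_\tau|^2$ is a polynomial of degree at most $4$ which takes the same value at five points. So it is constant, and then $P_\tau$ is constant as well. As $w$ is continuous and $w(0)>0$, we get $b_1^{i\tau}=\dots=b_5^{i\tau}$ for all small $\tau$. Hence $b_1=\dots=b_5$.

The five measures are therefore translates of each other. For each $\xi\in\R$, the polynomial $\lambda\mapsto|\int e^{i\xi x}d\mu_\lambda|^2$ has degree at most $2$ and takes the same value at five points. Its coefficient of $\lambda^2$, which is $|\int e^{i\xi x}d(\nu-\mu)|^2$, must vanish.
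\end{proof}

\begin{proposition}\label{indep}
Let $(S_N)_{N\ge0}$ be any real sequence satisfying \eqref{TDLT}. Fix an integer $m\ge0$, let $Q\to\infty$ along a sequence of integers, and put $A=A_{(m+6)Q}$, $B=B_{(m+6)Q}$. Suppose that
\[
\max_{mQ\le N<(m+5)Q}|S_{N+Q}-S_N|=o(B).
\]
Then, for $N$ uniform on $\seg Q$,
\[
\Bigl(\frac NQ,\frac{S_{mQ+N}-A}B\Bigr)\Rightarrow(U,Y)\qquad\text{with $U$ and $Y$ independent.}
\]
\end{proposition}

\begin{proof}
Put $X_N=(S_N-A)/B$. The laws of $X_N$ on $\seg{(m+6)Q}$ converge, so its laws on subsets with at least $Q$ elements are tight. From any subsequence we can thus extract a further one along which $(N/Q,X_{mQ+N})\Rightarrow(U,Z)$ and, if $m>0$, the law of $X_N$ on $\seg{mQ}$ tends to some $\rho$. For $m=0$ we read $m\rho$ as $0$. Let $\mu$ be the law of $Z$, and for $0<t\le1$ let $\nu_t$ be its law conditioned on $U\le t$.

By the almost periodicity, for $j=1,\dots,5$ the law of $X_N$ on $\seg{\lfloor(m+j+t)Q\rfloor}$ tends to
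\[
\pi_{j,t}=\frac{m\rho+j\mu+t\nu_t}{m+j+t}=(1-\lambda_j)\mu+\lambda_j\frac{m\rho+t\nu_t}{m+t},\qquad\lambda_j=\frac{m+t}{m+j+t}.
\]
The measure $\pi_{5,1}$ is the law of $Y$, and $\pi_{j,t}\ge\frac16\pi_{5,1}$. Hence no $\pi_{j,t}$ is a point mass. By \eqref{TDLT} and convergence of types, all of them are of the type of $Y$. Lemma \ref{five} now gives
\[
m\rho+t\nu_t=(m+t)\mu\qquad(0<t\le1).
\]
Letting $t\to0$ shows that $m\rho=m\mu$, and so $\nu_t=\mu$ for all $t$. Thus $Z$ is independent of $U$, and $\mu=\pi_{5,1}$ is the law of $Y$.
\end{proof}

We now turn to admissible functions. In the rest of this section, implied constants may depend on $f$. For $u\ge2$, let $f^u\in BV_0$ be obtained from $f$ by first setting it to $0$ on the arcs $\|x-\gamma_j\|\le1/u$, $1\le j\le J$, and then subtracting the mean.

\begin{lem}\label{fourier}
Let $f$ be admissible. There are $s\in(0,1)$ and a non-decreasing $\Lambda:[1,\infty)\to[1,\infty)$ with $\Lambda(tu)\ll t^s\Lambda(u)$ for $t,u\ge1$, such that the following holds.
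\begin{itemize}
\item[(i)] $h|\hat f(h)|\ll\Lambda(h)$ for all $h\in\N$, and $h|\hat f(h)|\gg\Lambda(h)$ on a set $\mathcal N\subset\N$ of positive lower density.
\item[(ii)] Put $V_u=\Lambda(u)+\log u$. Then $\Var(f^u)\ll V_u$ and $\|f-f^u\|_1\ll V_u/u$. Outside the arcs above, $|f-f^u|\ll V_u/u$.
\end{itemize}
\end{lem}

\begin{proof}
For $h\in\N$, integration by parts gives $h\hat\phi_0(h)=\frac{\log h}{2\pi i}+O(1)$. For $0<s<1$, extending the integral to $(0,\infty)$ gives
\[
h\hat\phi_s(h)=\zeta_sh^s+O_s(1),\qquad\zeta_s=\Gamma(1-s)(2\pi)^{s-1}e^{-i\pi(1-s)/2}.
\]
The reflection $x\mapsto-x$ conjugates these coefficients. We claim that $\Lambda$ can be chosen so that
\begin{equation}\label{kappa}
h\hat f(h)/\Lambda(h)=\hat\kappa(h)+o(1)\qquad(h\to+\infty)
\end{equation}
for a finite complex measure $\kappa$ on $\T$ that has an atom.

If some $s_j$ is positive, take $s=\max_js_j$ and $\Lambda(u)=u^s$. Each $j$ with $s_j=s$ contributes a mass $H_j\zeta_s$ or $H_j\overline{\zeta_s}$ at $\gamma_j$, according to the sign $\epsilon_j$. These masses cannot cancel, since $\zeta_s$ and $\overline{\zeta_s}$ are linearly independent over $\R$.

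Otherwise take $s=\frac12$. If $\sum_{j:\gamma_j=\gamma}\epsilon_jH_j\ne0$ for some $\gamma$, take $\Lambda(u)=1+\log u$; now each $j$ contributes the mass $\epsilon_jH_j/(2\pi i)$ at $\gamma_j$.

In the remaining case the singularities come in symmetric pairs. Then $f=f_1-\sum_\gamma H_\gamma\log|2\sin\pi(x-\gamma)|$ almost everywhere, where $f_1$ has bounded variation and the sum is over distinct points with $H_\gamma\ne0$. Take $\Lambda=1$, and let $\kappa$ be $df_1/(2\pi i)$ plus a mass $H_\gamma/2$ at each $\gamma$. The real part of $\kappa$ has an atom if $J\ge1$, and its imaginary part has one if $J=0$. This proves \eqref{kappa}.

By Wiener's lemma, $\frac1n\sum_{h=1}^n|\hat\kappa(h)|^2\to\sum_x|\kappa(\{x\})|^2>0$. Since $\hat\kappa$ is bounded, (i) follows. For (ii), note that outside the arcs $f$ has supremum and variation $O(V_u)$, and that the integral of $|f|$ over the arcs is $O(V_u/u)$.
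\end{proof}

\begin{lem}\label{metric}
Let $\mathcal N\subset\N$ have positive lower density. For almost every $\alpha$ there is a sequence of indices $k\to\infty$ along which
\[
q_k\in\mathcal N,\qquad a_1+\dots+a_k=o(a_{k+1}),\qquad a_{k+j}=a_{k+1}^{o(1)}\ \text{ for each fixed }j\ge2 .
\]
\end{lem}

\begin{proof}
Take the sequence from (M1). Along it, $a_{k+1}\ge k$ eventually. By (M2) and the Borel--Cantelli lemma, almost every $\alpha$ has the following property: for all $j\ge2$ and all rational $\eta>0$, only finitely many $k$ satisfy both $a_{k+1}\ge k$ and $a_{k+j}\ge k^\eta$.
\end{proof}

\subsection{Main lemma and conclusion of the proof}

\begin{lem}\label{main}
Let $f$ be admissible. For almost every $\alpha$ and every $x_0\in\T$ there are an integer $m\ge0$, a continuous non-constant $g:\T\to\R$, a sequence of indices $k\to\infty$ and numbers $b_k>0$, $C_k\in\R$ with the following properties, where $Q=q_{k+1}$.
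\begin{itemize}
\item[(i)] $S_{N+Q}(x_0)-S_N(x_0)=o(b_k)$, uniformly for $mQ\le N<(m+5)Q$.
\item[(ii)] For $N$ uniform on $\seg Q$, we have $\bigl(N/Q,\,(S_{mQ+N}(x_0)-C_k)/b_k\bigr)\Rightarrow(U,g(U))$.
\end{itemize}
\end{lem}

\begin{proof}
Take $s,\Lambda,\mathcal N$ from Lemma \ref{fourier}, and take $\alpha$ and the indices $k$ from Lemma \ref{metric}. These choices do not depend on $x_0$. Write $q=q_k$, $a=a_{k+1}$ and $b_k=a\Lambda(q)$. Fix $j_0$ such that $q_{k+j_0}\ge6(J+1)Q$ for all $k$, and put $u=4q_{k+j_0}$. Then $Q\le u\le qa^{1+o(1)}$. Since $\log q\le a_1+\dots+a_k=o(a)$,
\begin{equation}\label{Vu}
V_u\ll a^{s+o(1)}\Lambda(q)+\log q+\log a=o(b_k).
\end{equation}

\emph{Step 1: avoiding the singularities.} The points $x_0+n\alpha$ with $0\le n<6(J+1)Q$ have mutual distances greater than $2/u$. So at most $J$ of them lie in the arcs $\|x-\gamma_j\|\le1/u$. Hence there is $m\in\{0,6,\dots,6J\}$ such that none with $mQ\le n<(m+6)Q$ does. Passing to a subsequence, we may assume that $m$ is fixed. Put $x=x_0+mQ\alpha$. By Lemma \ref{fourier}(ii),
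\begin{equation}\label{trunc}
S_{mQ+N}(x_0)=S_{mQ}(x_0)+S_N(f^u,\alpha,x)+O(V_u)\qquad(0\le N\le6Q).
\end{equation}
Now (i) follows from \eqref{DK} applied to $f^u$, together with \eqref{Vu}.

\emph{Step 2: the periodic part is negligible.} For $0<h<q$ we have
\[
h|\widehat{f^u}(h)|\ll\Lambda(q)+qV_u/u\ll\Lambda(q),
\]
because $q/u\le1/a$. So \eqref{dio} gives $\Sigma_k(f^u)\ll\Lambda(q)(a_1+\dots+a_k)=o(b_k)$. If $N$ is uniform on $\seg Q$, each residue modulo $q$ has probability at most $2/q$. By \eqref{sig} and \eqref{Vu}, the variable $S_{N\bmod q}(f^u,\alpha,x)$ is therefore a constant plus a term of $L^2$-norm $o(b_k)$.

\emph{Step 3: the profile.} By \eqref{gq}, the functions $G_k$ belonging to $f$ and to $f^u$ differ by at most $\|f-f^u\|_1/\delta_k\ll V_u$. Using the one belonging to $f$, put
\[
\widetilde G_k(t)=G_k\bigl(qx+(-1)^kt\bigr)/b_k .
\]
Combine \eqref{trunc}, Lemma \ref{decomp} for $f^u$, and Step 2. For suitable constants $C_k$ we find that
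\[
\frac{S_{mQ+N}(x_0)-C_k}{b_k}-\widetilde G_k(N/Q)\to0\quad\text{in }L^2 .
\]
By \eqref{cf}, \eqref{gq} and Lemma \ref{fourier}(i), the $r$-th Fourier coefficient of $\widetilde G_k$ is $O(|r|^{s-2})$ for $r\neq0$, uniformly in $k$, and it vanishes for $r=0$. The first coefficient is bounded away from $0$ because $q\in\mathcal N$. As $\sum_{r\ge1}r^{s-2}<\infty$, a subsequence of $(\widetilde G_k)$ converges uniformly to a continuous $g$ with $\hat g(1)\ne0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha$ be as in Lemma \ref{main}, and suppose that \eqref{TDLT} holds for some $x_0$. With the notation of that lemma, let $N$ be uniform on $\seg Q$, and put $A=A_{(m+6)Q}$ and $B=B_{(m+6)Q}$. By \eqref{TDLT}, the variables $(S_{mQ+N}(x_0)-A)/B$ are tight. If $b_k/B\to\infty$ along a subsequence, then $(S_{mQ+N}(x_0)-A)/b_k\to0$ in probability. This contradicts Lemma \ref{main}(ii), since $g(U)$ is non-constant. Hence $b_k=O(B)$.

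By Lemma \ref{main}(i), Proposition \ref{indep} applies. So $(N/Q,(S_{mQ+N}(x_0)-A)/B)$ converges in distribution to an independent pair $(U,Y)$. By convergence of types, $B/b_k$ and $(A-C_k)/b_k$ converge. Thus the limit $(U,g(U))$ in Lemma \ref{main}(ii) is an independent pair too. This forces $g$ to be constant, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s2}

Throughout this section, $f\in BV_0$ and $\alpha$ is an arbitrary irrational.

\subsection{A necessary and a sufficient condition}

\begin{proposition}\label{nec}
If a TDLT holds for some $x_0$, then $\Sigma_k\to\infty$, and $\hat G_k(r)=o(\Sigma_{k+1})$ for each fixed $r\in\N$.
\end{proposition}

\begin{proof}
Write $q=q_k$, $Q=q_{k+1}$, and let $N$ be uniform on $\seg Q$. By \eqref{DK}, Proposition \ref{indep} applies with $m=0$. As $Y$ is non-constant, the variance of $(S_N(x_0)-A)/B$ is eventually bounded away from $0$. So $B\ll\sigma(Q,x_0)$, and \eqref{sig} gives $\Sigma_{k+1}\to\infty$ and $B=O(\Sigma_{k+1})$.

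The variables $Z_k=(S_N(x_0)-A)/\Sigma_{k+1}$ are thus tight and have bounded variances. Hence they are bounded in $L^2$, and in particular uniformly integrable. Every subsequential limit of $(N/Q,Z_k)$ is an independent pair. With $\chi(N)=e(-(-1)^krN/Q)$ it follows that $\E[Z_k\chi(N)]\to0$. Since $\E\chi(N)=0$ for $Q>r$,
\begin{equation}\label{small}
\E[S_N(x_0)\chi(N)]=o(\Sigma_{k+1}).
\end{equation}

We evaluate the left side with Lemma \ref{decomp}. By \eqref{lip}, comparing a Riemann sum with its integral gives
\[
\E\bigl[G_k(qx_0+(-1)^kN/Q)\,\chi(N)\bigr]=\hat G_k(r)e(rqx_0)+O_r(V).
\]
The function $P(N)=S_{N\bmod q}(x_0)-E(q,x_0)$ sums to zero over every block of $q$ consecutive integers. On such a block $\sum|P|\le q\sigma(q,x_0)$, and $\chi$ varies by at most $2\pi rq/Q$. Splitting $\seg Q$ into complete blocks and at most one incomplete block, we get $\E[P(N)\chi(N)]\ll_r\sigma(q,x_0)q/Q$. With \eqref{sig} and \eqref{small}, this yields
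\[
|\hat G_k(r)|\le o(\Sigma_{k+1})+O_r(\Sigma_{k+1}/a_{k+1}).
\]
This suffices when $a_{k+1}\ge\Sigma_{k+1}^{1/2}$. Otherwise $|\hat G_k(r)|\le4V\Sigma_{k+1}^{1/2}$ by \eqref{lip}.
\end{proof}

We state the sufficient condition in the generality needed for Theorem \ref{thm3}. A \emph{$D$-lacunary polynomial} is a function
\[
L(y)=\sum_{r\in\mathcal R}\re\bigl(\lambda_re(ry)\bigr),\qquad|\lambda_r|\le D,
\]
where $\mathcal R\subset\N$ is finite, possibly empty, and $r'\ge2r$ whenever $r<r'$ belong to $\mathcal R$.

\begin{lem}\label{lac}
Let $L$ be $D$-lacunary, and let $I\subset\R$ be an interval of length $t>0$ with endpoint $y$. The mean and the standard deviation of $L$ on $I$ are, respectively,
\[
\sum_{r\le1/t}\re\bigl(\lambda_re(ry)\bigr)+O(D)\qquad\text{and}\qquad\Bigl(\frac12\sum_{r>1/t}|\lambda_r|^2\Bigr)^{1/2}+O(D).
\]
\end{lem}

\begin{proof}
The part of $L$ with $r\le1/t$ varies on $I$ by at most $2\pi Dt\sum_{r\in\mathcal R,\,r\le1/t}r\ll D$. Let $r_1<r_2<\dots$ be the other frequencies, so that $r_jt\ge2^{j-1}$. The mean of $e(r\,\cdot)$ on $I$ is $O(1/(|r|t))$. Hence the second part of $L$ has mean $O(D)$. Since $r_j-r_i\ge r_j/2$ for $i<j$, its mean square is $\frac12\sum_j|\lambda_{r_j}|^2+O(D^2\sum_jj2^{-j})$.
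\end{proof}

\begin{proposition}\label{suf}
Suppose that $\Sigma_k\to\infty$, and that there are $D_k=o(\Sigma_k)$ and $D_k$-lacunary polynomials $L_k$ with $\|G_k-L_k\|_\infty\le D_k$. Then a TCLT holds for every $x_0$, with $A_M=E(M,x_0)$ and $B_M=\sigma(M,x_0)$.
\end{proposition}

\begin{proof}
Fix a large integer $K$ and put $\Delta_j=KV+D_j+\Sigma_j/\sqrt K$. All implied constants in this proof are absolute.

\emph{Step 1: means and variances.} Let $Kq_j\le\ell\le3Kq_{j+1}$, write $q=q_j$, and let $\lambda_r$ be the coefficients of $L_j$. We claim that for all $x$,
\begin{align}
E(\ell,x)&=E(q,x)-G_j(qx)+\sum_{r\le1/(\ell\delta_j)}\re\bigl(\lambda_re(rqx)\bigr)+O(\Delta_j),\label{mean}\\
\sigma(\ell,x)&=\Bigl(\Sigma_j^2+\frac12\sum_{r>1/(\ell\delta_j)}|\lambda_r|^2\Bigr)^{1/2}+O(\Delta_j).\label{std}
\end{align}
Let $T$ be uniform on the real interval $[0,\ell)$, and put $N=\lfloor T\rfloor$ and $T'=q\lfloor T/q\rfloor$. If $T'+q\le\ell$, let $R=N\bmod q$. Otherwise draw $R$ uniformly from $\seg q$, independently of $T$. Then $R$ is uniform on $\seg q$ and independent of $T'$, and
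\[
\E|S_{N\bmod q}(x)-S_R(x)|^2\le\frac{4q}\ell\sigma(q,x)^2\le\frac4K\sigma(q,x)^2 .
\]
By \eqref{lip}, the values of $G_j(qx+t\theta_j)$ at $t=T,N,T'$ differ by at most $V$. Lemma \ref{decomp} and \eqref{sig} show that $S_N(x)$ is within $O(\Delta_j)$ in $L^2$ of
\[
S_R(x)+G_j(qx+T'\theta_j)-G_j(qx).
\]
The first two summands are independent, and the second differs from $L_j(qx+T\theta_j)$ by at most $V+D_j$. Now \eqref{mean} and \eqref{std} follow from \eqref{sig} and Lemma \ref{lac}.

\emph{Step 2: comparable lengths.} Given $M\ge K$, define $k$ by $Kq_k\le M<Kq_{k+1}$. There is $\Delta\ll\max_{j\le k}\Delta_j$ such that, for $1\le\ell'\le\ell\le\min(3\ell',M)$ and all $x,y$,
\begin{equation}\label{compare}
|E(\ell,x)-E(\ell',x)|\le\Delta,\qquad|\sigma(\ell,x)-\sigma(\ell',y)|\le\Delta .
\end{equation}
If $\ell'<K$, this follows from $|S_N|\le NV$. Otherwise choose $j\le k$ with $Kq_j\le\ell'<Kq_{j+1}$ and apply Step 1 to both lengths; at most two frequencies of $L_j$ lie between $1/(\ell\delta_j)$ and $1/(\ell'\delta_j)$.

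Put $\sigma=\sigma(M,x_0)$. If $K$ is large enough, \eqref{std} gives $\sigma\ge\Sigma_k/2$ for all large $M$. Also $\max_{j\le k}D_j=o(\Sigma_k)$, because $\Sigma_k$ increases to infinity. Hence
\begin{equation}\label{ratio}
\sigma\to\infty,\qquad\limsup_{M\to\infty}\Delta/\sigma\ll K^{-1/2}.
\end{equation}

\emph{Step 3: bisection.} Starting from $\seg M$, repeatedly split each interval of length $\ell\ge2$ into a left part of length $\lfloor\ell/2\rfloor$ and a right part of length $\lceil\ell/2\rceil$, until only singletons remain. Within one generation, the lengths differ by at most $1$. Let $N$ be uniform on $\seg M$, let $\mathcal F_n$ be generated by the $n$-th partition, and put
\[
d_n=\E[S_N(x_0)\mid\mathcal F_n]-\E[S_N(x_0)\mid\mathcal F_{n-1}],\qquad w_n=\E[d_n^2\mid\mathcal F_{n-1}],\qquad W=\sum_nw_n .
\]
Then $\sum_nd_n=S_N(x_0)-E(M,x_0)$ and $\E W=\sigma^2$.

On an interval $t+\seg\ell$, the sums $S_N(x_0)$ have mean $S_t(x_0)+E(\ell,x_0+t\alpha)$ and standard deviation $\sigma(\ell,x_0+t\alpha)$. By \eqref{compare}, $|d_n|\le\Delta$ on left parts. The same holds on right parts, since they are at least as long and $d_n$ has conditional mean zero. Thus
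\[
\sum_n\E d_n^4\le\Delta^2\sigma^2,\qquad\sum_n\E w_n^2\le\Delta^2\sigma^2 .
\]
Next, $v_n=\E[\sum_{i>n}w_i\mid\mathcal F_n]$ is the conditional variance of $S_N(x_0)$ given $\mathcal F_n$. By \eqref{compare}, any two values of $\sqrt{v_n}$ differ by at most $\Delta$. The smallest one is at most $\sigma$, because $\E v_n\le\sigma^2$. So $|v_n-\E v_n|\le2\Delta(\sigma+\Delta)$, and
\[
\operatorname{Cov}\Bigl(w_n,\sum_{i>n}w_i\Bigr)=\E[w_n(v_n-\E v_n)]\le2\Delta(\sigma+\Delta)\,\E w_n .
\]
Summing over $n$ gives $\E(W-\sigma^2)^2\le\Delta^2\sigma^2+4\Delta(\sigma+\Delta)\sigma^2$. By \eqref{HB} and \eqref{ratio},
\[
\limsup_{M\to\infty}\ \sup_t\Bigl|\mathbb P\Bigl[\frac{S_N(x_0)-E(M,x_0)}{\sigma(M,x_0)}\le t\Bigr]-\Phi(t)\Bigr|\ll K^{-1/10}.
\]
The left side does not depend on $K$, so it is zero.
\end{proof}

\subsection{Conclusion of the proof}

From here on, implied constants may depend on $f$ and $\alpha$.

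\begin{lem}\label{cases}
In each of the cases (a)--(d) there is $R\in\N$ such that
\[
\|G_k\|_\infty\ll1+\max_{1\le r\le R}|\hat G_k(r)|.
\]
In case (c), both $\|G_k\|_\infty$ and this maximum are $\asymp a_{k+1}$ for large $k$.
\end{lem}

\begin{proof}
In case (a), put $\beta=|I|$. Almost everywhere, $F_q$ is the centered indicator of an interval of length $\{q\beta\}$. Hence $\|g_q\|_\infty\le\|q\beta\|/q$, while $|\hat g_q(1)|=|\sin\pi q\beta|/(2\pi^2q)$. So $R=1$ works.

In cases (b) and (c), let $H_j$ be the jump of $f$ at its $j$-th discontinuity $\gamma_j$. Integration by parts and the Riemann--Lebesgue lemma give
\[
2\pi ih\hat f(h)=\sum_jH_je(-h\gamma_j)+o(1),
\]
with no error term in case (b). In that case \eqref{gq} shows that $qg_q$ depends only on $q$ modulo a common denominator of the $\gamma_j$. So $qg_q$ ranges over finitely many functions, and the claim follows.

In case (c), Dirichlet's theorem on simultaneous approximation provides $R$ with the following property. For every $q$ there is $r\le R$ for which all $\|rq\gamma_j\|$ are so small that $|\sum_jH_je(-rq\gamma_j)|\ge\frac12|\sum_jH_j|$. Thus $\max_{r\le R}|\hat G_k(r)|\gg a_{k+1}$ for large $k$, and \eqref{lip} gives the matching upper bound.

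In case (d), $\|G_k\|_\infty$ is bounded by \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We compare each statement with
\begin{equation}\label{iv}
\Sigma_k\to\infty\qquad\text{and}\qquad\|G_k\|_\infty=o(\Sigma_{k+1}).
\end{equation}
Clearly (ii) implies (i), and (i) implies \eqref{iv} by Proposition \ref{nec} and Lemma \ref{cases}.

Assume \eqref{iv}. Then \eqref{incr} gives $\Sigma_{k+1}/\Sigma_k\to1$. Proposition \ref{suf} with $L_k=0$ yields (ii). Moreover, for $q_k\le n<q_{k+1}$ we have $c_n^2\ll\Sigma_{k+1}^2-\Sigma_k^2=o(\Sigma_k^2)$, which yields (iii).

Assume (iii). Then $\Sigma_k\to\infty$. From $\|rq_k\alpha\|\le r\delta_k$ we get
\begin{equation}\label{Gc}
|\hat G_k(r)|\le c_{rq_k}.
\end{equation}
If $a_{k+1}>R$, then $rq_k<q_{k+1}$ for $r\le R$, so $c_{rq_k}=o(\Sigma_{k+1})$ and Lemma \ref{cases} applies. If $a_{k+1}\le R$, then $\|G_k\|_\infty\le4VR$. Hence \eqref{iv} holds.

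Finally, consider case (c). By Lemma \ref{cases} and \eqref{Gc}, for large $k$ there is $r_k\le R$ with $c_{r_kq_k}\gg a_{k+1}$. An integer equals $r_kq_k$ for at most $R$ such $k$. Given $n$, only $O(1)$ indices $k<n$ satisfy $Rq_k\ge q_n$, and these have $a_{k+1}\le R$. Therefore $a_1^2+\dots+a_n^2\ll\Sigma_n^2+1$. With \eqref{incr}, this shows that $\Sigma_n^2\asymp a_1^2+\dots+a_n^2$ for large $n$. As $\|G_k\|_\infty\asymp a_{k+1}$, conditions \eqref{iv} and \eqref{beckcond} are equivalent.
\end{proof}

\begin{rem}
The null set in Theorem \ref{thm1} must depend on $f$, even for indicators. Given any irrational $\alpha$, there are uncountably many sums $\beta=\sum_{j\in\mathcal J}\theta_j$ with $\mathcal J\subset4\N$. Choose one outside $\Z+\alpha\Z$. Since $\|q_k\theta_j\|\le\min(q_k\delta_j,q_j\delta_k)$, we have $\|q_k\beta\|\ll q_k\delta_k$. For $f=\mathbf 1_{[0,\beta)}-\beta$, the functions $G_k$ are then uniformly bounded, by the proof of Lemma \ref{cases}. Also $\Sigma_k\to\infty$ by \cite{petersen}. So Proposition \ref{suf} gives a TCLT.
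\end{rem}

\section{Proof of Theorem \ref{thm3}}\label{s3}

We construct $f$ such that, for almost every $\alpha$, the profiles $G_k$ are close to lacunary polynomials with bounded coefficients, although $\Sigma_k\to\infty$. Implied constants in this section are absolute.

\subsection{The building block}

\begin{lem}\label{block}
For all $X,Z\in\N$ there are an integer $X^*>X$ and a real trigonometric polynomial $u$, with frequencies in $X<|h|<X^*$ and $\|u'\|_1\le10$, with the following property. Let $g_q$ be the functions \eqref{gq} belonging to $u$. There are $\psi(q)\ge0$ and $\psi(q)$-lacunary polynomials $L_q$, which vanish unless $X<q<X^*$, such that
\[
\|g_q-L_q\|_\infty\le\psi(q),\qquad\sum_{q\ge1}\frac{\varphi(q)}q\psi(q)\ll1,\qquad\sum_{X<q<X^*}\frac{\varphi(q)}q\|g_q\|_2\ge Z .
\]
\end{lem}

\begin{proof}
Let $z\ge2$ be an integer, to be chosen in terms of $Z$, and let $P$ be the product of the primes up to $z$. In this proof $p,p'$ denote primes, and $\sum^*$ runs over positive integers coprime to $P$. Put $v(t)=\min(1,\max(0,2-|t|))$. For an integer $X'\ge2X$, let
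\[
w(n)=v(n/X')-v(n/X),\qquad T=\sideset{}{^*}\sum_nw(n)\frac{\varphi(n)}{n^2}.
\]
Then $0\le w\le1$, $w=1$ on $[2X,X']$, and $w(n)=0$ unless $X<|n|<2X'$. The prime values of $n$ alone show that $T\to\infty$ as $X'\to\infty$. Choose $X'$ with $T\ge\max(P^2,2X)$, put $X^*=PX'$, and define
\[
u(x)=\frac1T\sum_{p\mid P}\ \sideset{}{^*}\sum_m\frac{w(m)}{pm}\sin\Bigl(2\pi\frac{mP}px\Bigr).
\]
The frequencies $mP/p$ are distinct and lie in $(X,X^*)$.

\emph{The derivative.} The sum $\sum_{m\in\Z}w(m)e(mx)$ is a difference of two de la Vall\'ee Poussin kernels, so its $L^1$-norm is at most $6$. Keeping only the frequencies divisible by a given integer amounts to averaging translates, and does not increase this norm. By M\"obius inversion, $\|\sum^*_mw(m)\cos2\pi mx\|_1\le3P$. Hence
\[
\|u'\|_1\le\frac{6\pi P^2}T\sum_p\frac1{p^2}\le10 .
\]

\emph{The profiles.} If $g_q\ne0$, then $q$ divides some $mP/p$. So $q=nP/d$ for a unique pair with $d\mid P$ and $\gcd(n,P)=1$. For all other $q$ we put $L_q=0$ and $\psi(q)=0$. The number $q=nP/d$ divides $mP/p$ exactly when $p\mid d$ and $m=nt$ with $t\in\N$, and the quotient is then $td/p$. By \eqref{gq},
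\begin{equation}\label{explicit}
g_q(y)=-\frac1{2\pi Tnd}\sum_{p\mid d}\ \sideset{}{^*}\sum_t\frac{w(nt)}{t^2}\cos\Bigl(2\pi\frac{td}py\Bigr),
\end{equation}
where the frequencies are again distinct. Note that
\begin{equation}\label{weight}
\frac{\varphi(q)}q\cdot\frac1{nd}=\frac{\varphi(n)}{n^2}\cdot\frac{\varphi(P/d)}P .
\end{equation}
The numbers $\varphi(P/d)/P$ form a probability distribution on the divisors $d$ of $P$. Under it, the events $p\mid d$, $p\le z$, are independent and have probabilities $1/p$. We write $\E_d$ for the corresponding expectation.

\emph{The lower bound.} Let $\omega(d)$ be the number of prime factors of $d$. The terms with $t=1$ in \eqref{explicit} vanish unless $d>1$ and $w(n)\ne0$, and in that case $X<q<X^*$. Parseval's identity and \eqref{weight} give
\[
\sum_{X<q<X^*}\frac{\varphi(q)}q\|g_q\|_2\gg\E_d\sqrt{\omega(d)} .
\]
Since $\sum1/p=\infty$, the right side tends to infinity with $z$. We choose $z$ so large that the left side is at least $Z$.

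\emph{The upper bound.} Call a prime $p\mid d$ \emph{crowded} if some $p'\mid d$ satisfies $p<p'<2p$, and let $\omega'(d)$ be the number of crowded primes. By Chebyshev's estimate,
\[
\E_d\,\omega'(d)\le\sum_p\sum_{p<p'<2p}\frac1{pp'}\ll\sum_p\frac1{p\log p}\ll1 .
\]
Let $L_q$ consist of the terms of \eqref{explicit} with $t=1$ and $p$ not crowded. Any two of its frequencies $d/p$ differ by a factor of at least $2$. Every $t>1$ coprime to $P$ exceeds $z$, and $\omega(d)\le z$. So the coefficients of $L_q$, as well as $\|g_q-L_q\|_\infty$, are bounded by
\[
\psi(q)=\frac1{Tnd}\Bigl(w(n)\bigl(1+\omega'(d)\bigr)+z\sum_{t>z}\frac{w(nt)}{t^2}\Bigr).
\]
The last term in the parentheses is at most $1$, and it vanishes for $n>X'$. By \eqref{weight},
\[
\sum_q\frac{\varphi(q)}q\psi(q)\le1+\E_d\,\omega'(d)+\frac1T\sideset{}{^*}\sum_{n\le X'}\frac{\varphi(n)}{n^2}\le1+\E_d\,\omega'(d)+\frac{T+2X}T\ll1 .\qedhere
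\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $X_1=1$. Given $X_j$, apply Lemma \ref{block} with $X=X_j$ and $Z=2^j$. Call the resulting objects $u_j$, $g_{q,j}$, $\psi_j$, $L_{q,j}$, and put $X_{j+1}=X^*$. Since $\|u_j\|_\infty\le\|u_j'\|_1\le10$, the function
\[
f=\sum_{j\ge1}2^{-j}u_j
\]
is absolutely continuous and has mean zero. Its profiles are $g_q=\sum_j2^{-j}g_{q,j}$.

Put $\psi=\sum_j2^{-j}\psi_j$ and $L_q=\sum_j2^{-j}L_{q,j}$. For each $q$, the latter sum has at most one non-zero term. So $L_q$ is $\psi(q)$-lacunary, $\|g_q-L_q\|_\infty\le\psi(q)$, and $\sum_q\varphi(q)\psi(q)/q<\infty$. By the convergence part of (M3), for almost every $\alpha$ we have $D_k:=\psi(q_k)/\delta_k\le1$ for all large $k$. The function $G_k$ is within $D_k$ of the $D_k$-lacunary polynomial $L_{q_k}/\theta_k$.

It remains to show that $\Sigma_k\to\infty$. The $u_j$ have disjoint spectra, so $\|g_q\|_2\ge2^{-j}\|g_{q,j}\|_2$ for all $j$. Hence each range $X_j<q<X_{j+1}$ contributes at least $1$ to $\sum_q\varphi(q)\|g_q\|_2/q$, and this series diverges. By the divergence part of (M3), for almost every $\alpha$ there are infinitely many $q$ with $\|q\alpha\|\le\|g_q\|_2$. For each of them,
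\[
\sum_{h\ge q}c_h^2\ge\sum_{r\ge1}\frac{|\hat f(rq)|^2}{r^2\|q\alpha\|^2}=\frac{2\pi^2\|g_q\|_2^2}{\|q\alpha\|^2}\ge1 .
\]
Thus $\sum c_h^2$ diverges, and Proposition \ref{suf} gives a TCLT for every $x_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adds} A. Avila, D. Dolgopyat, E. Duryev, O. Sarig, \textit{The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. 207, p. 653--717, 2015.

\bibitem{beck} J. Beck, \textit{Probabilistic Diophantine approximation: Randomness in lattice point counting}, Springer, Cham, 2014.

\bibitem{bill} P. Billingsley, \textit{Probability and measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{borda} B. Borda, \textit{On the distribution of Sudler products and Birkhoff sums for the irrational rotation}, arXiv:2104.06716.

\bibitem{bu} M. Bromberg, C. Ulcigrai, \textit{A temporal central limit theorem for real-valued cocycles over rotations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54, p. 2304--2334, 2018.

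\bibitem{dv} H. Diamond, J. Vaaler, \textit{Estimates for partial sums of continued fraction partial quotients}, Pacific J. Math. 122, p. 73--82, 1986.

\bibitem{ds17} D. Dolgopyat, O. Sarig, \textit{Temporal distributional limit theorems for dynamical systems}, J. Stat. Phys. 166, p. 680--713, 2017.

\bibitem{ds18} D. Dolgopyat, O. Sarig, \textit{No temporal distributional limit theorem for a.e. irrational translation}, Ann. H. Lebesgue 1, p. 127--148, 2018.

\bibitem{ds20} D. Dolgopyat, O. Sarig, \textit{Quenched and annealed temporal limit theorems for circle rotations}, Ast\'erisque 415, p. 59--85, 2020.

\bibitem{ds26} D. Dolgopyat, O. Sarig, \textit{Generic points on the staircase and irregularities in uniform distribution}, preprint, arXiv:2609.33590, 2026.

\bibitem{dusch} R. Duffin, A. Schaeffer, \textit{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8, p. 243--255, 1941.

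\bibitem{fh} L. Fr\"uhwirth, M. Hauke, \textit{On Birkhoff sums that satisfy no temporal distributional limit theorem for almost every irrational}, Ann. H. Lebesgue 7, p. 251--265, 2024. Numbering as in arXiv:2308.11286.

\bibitem{herman} M. R. Herman, \textit{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49, p. 5--233, 1979.

\bibitem{hb} C. C. Heyde, B. M. Brown, \textit{On the departure from normality of a certain class of martingales}, Ann. Math. Statist. 41, p. 2161--2165, 1970.

\bibitem{khinchin} A. Ya. Khinchin, \textit{Continued fractions}, University of Chicago Press, 1964.

\bibitem{km} D. Koukoulopoulos, J. Maynard, \textit{On the Duffin--Schaeffer conjecture}, Ann. of Math. 192, p. 251--307, 2020.

\bibitem{petersen} K. Petersen, \textit{On a series of cosecants related to a problem in ergodic theory}, Compositio Math. 26, p. 313--317, 1973.

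\bibitem{sz} R. Salem, A. Zygmund, \textit{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. USA 33, p. 333--338, 1947.

\end{thebibliography}
\end{document}
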